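# Sharp bounds on the transverse broadening of heavy nuclei probed by coherent vector meson photoproduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model calculations show that nuclear shadowing moves the diffraction pattern of coherent vector meson photoproduction toward smaller $|t|$. We determine how large and how small this effect can be for an arbitrary distribution of cross section fluctuations. At a given forward suppression, the Glauber eikonal gives the largest shift and the largest transverse radius. If the double-scattering cross section $\sigma_2$ is bounded above, the two-component form used in leading twist calculations gives the smallest. For $J/\psi$ production on lead, the measured central value $S=0.64$ of the suppression factor and $\sigma_2\le21$ mb confine the shift of the first minimum to 6–10 MeV and the growth of the rms radius to 4.0–5.6%. A precise forward slope would reduce the first interval to a width below 1.5 MeV. We also prove that the shift has the expected sign under a condition on the nuclear size, whose constant is optimal.

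## I. Introduction

The momentum transfer distribution of a coherent reaction is a Fourier image of the target in the transverse plane. For heavy nuclei at small $x$, such images come from vector meson photoproduction in ultraperipheral collisions (UPCs) [1]. Shadowing distorts them, because it dims the center of a nucleus more than its edge. This distortion must be known before a measured radius can be given a physical meaning.

The overall suppression is well established. ALICE finds a suppression factor of about 0.64 for $J/\psi$ on lead at $x\approx6\times10^{-4}$ [2], and its $x$ dependence has been fitted in Ref. [3]. Building on the leading twist theory of shadowing [4], Guzey, Strikman and Zhalov [5] predicted the accompanying change of shape. They obtained shifts of the first diffractive minimum of 18 MeV for $\rho$ and 6–14 MeV for $J/\psi$, interpreted them as broadenings of 14% and 5–11%, and argued that the effect is generic. The $J/\psi$ interval comes from varying one parameter of a two-component ansatz.

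ALICE later found that the $|t|$ distribution is indeed not given by the nuclear form factor [6]. Steeper spectra also follow from the Balitsky–Kovchegov (BK) equation [7] and from the color glass condensate [8], where global Bayesian fits are now available [9]. Each of these calculations adopts a particular model of multiple scattering. To our knowledge, the range of shapes compatible with a given suppression has not been determined.

In this paper we find that range for all models in which Good–Walker eigenstates [10] are attenuated by the local nuclear thickness. The closest general result we know is that fluctuations make a nucleus more transparent at a fixed mean cross section (see the review [11]). It constrains the magnitude of the amplitude, whereas our bounds constrain its $t$ dependence. The method adapts the sign-change arguments of classical moment theory [12], where one- and two-point distributions are familiar extremal cases [13]. Additional work is needed here because the Fourier–Bessel kernel oscillates.

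## II. Coherent photoproduction with arbitrary cross section fluctuations

Up to interference and photon transverse momentum effects, the UPC cross section is a sum of two photon fluxes times photonuclear cross sections. We consider the latter at high energy, in the optical limit and with purely absorptive amplitudes:

$$
\frac{d\sigma_{\gamma A\to VA}}{dt}=\frac{d\sigma_{\gamma p\to Vp}(t=0)}{dt}\,M^2(q),\qquad M(q)=\int d^2\vec b\,e^{i\vec q\cdot\vec b}\,\Gamma(b),\qquad t=-q^2, \tag{1}
$$

$$
\Gamma(b)=f(T(b)),\qquad f(T)=\left\langle\frac{1-e^{-sT}}{s}\right\rangle . \tag{2}
$$

Here $T(b)$ is the nuclear thickness, normalized to $A$, and $s=\sigma/2\ge0$ is half the cross section of an eigenstate. The brackets denote an average in which each eigenstate is weighted by its share of the amplitude on a nucleon. This probability distribution is arbitrary, except that we exclude the unshadowed case $s\equiv0$. Double scattering is governed by $\sigma_2=2\langle s\rangle$, since $f=T-\sigma_2T^2/4+\dots$

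For the $\rho$ meson, the model of Ref. [5] is Eq. (2) with weight proportional to $\sigma P_V(\sigma)$, where $P_V$ is the distribution of cross sections. For $J/\psi$, that work puts weight $\sigma_2/\sigma_3$ at $\sigma=\sigma_3$ and the rest at $\sigma=0$. The fan-diagram form $f=T/(1+cT)$ [14] corresponds to a gamma distribution.

Eikonalized dipole models with a nonnegative wave function overlap also have the form (2). They keep it under leading order BK evolution performed separately at each $b$. Indeed, the evolved $S$ matrix is the average, over dipole cascades, of the product of the initial $S$ matrices [15], and this product is $\exp[-T\sum_i\sigma(r_i)/2]$. In that case the prefactor in Eq. (1) is defined by the term linear in $T$.

We study the first zero $q_1$ of $M(q)$ and the quantities

$$
R=\frac{M(0)}{A},\qquad \overline{b^2}=\frac{\int d^2\vec b\;b^2\,\Gamma}{\int d^2\vec b\;\Gamma},\qquad S^2=\frac{\int d^2\vec b\;\Gamma^2}{\int d^2\vec b\;T^2}. \tag{3}
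$$

The forward suppression $R$ lies between 0 and 1, and $\overline{b^2}/2$ is the forward slope of $d\sigma/dt$. By Parseval's identity, $S$ is the usual suppression factor of the $t$-integrated cross section. A subscript 0 denotes the impulse approximation $\Gamma=T$. In particular, $q_0$ is the first zero of the nuclear form factor $M_0$.

We assume that $T(b)$ is non-increasing, has a finite maximum $T_{\max}$, vanishes for $b>L$, and is not a single flat step. For $0<\tau<T_{\max}$, the region $T(b)>\tau$ is then a disk, whose radius $B(\tau)\le L$ is non-increasing and not constant. Define

$$
w(\tau)=f'(\tau)=\langle e^{-s\tau}\rangle,\qquad [g]=\int_0^{T_{\max}}d\tau\,\pi B^2(\tau)\,g(\tau).
$$

The identity $\Gamma(b)=\int_0^{T_{\max}} d\tau\,w(\tau)\,\theta(T(b)-\tau)$ represents the nucleus as a stack of disks and gives

$$
RA=[w],\qquad \overline{b^2}=\frac{[wB^2]}{2[w]},\qquad M(q)=[w\Lambda],\qquad \Lambda=\frac{2J_1(qB)}{qB}. \tag{4}
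$$

We say that $g(\tau)$ has type $(-,+)$ if $g\le0$ below some $\tau_1$ and $g\ge0$ above it. Type $(+,-,+)$ is defined similarly, and any of the intervals may be empty. For bounded $h$,

$$
g\text{ of type }(-,+),\quad [g]=0,\quad h\text{ non-decreasing}\quad\Longrightarrow\quad[gh]\ge0, \tag{5}
$$

because $g(\tau)\{h(\tau)-h(\tau_1)\}\ge0$. For non-increasing $h$ the inequality is reversed. Taking the strictly increasing $g=1-w/R$ and $h=-B^2$ gives $\overline{b^2}>\overline{b^2}_0$. Thus shadowing always increases the rms radius, as argued in Refs. [4,5].

The minimum requires more care. Let $j_{n,k}$ be the $k$th positive zero of $J_n$. The function $2J_1(x)/x$ decreases from 1 to 0 on $[0,j_{1,1}]$ and is nonpositive on $[j_{1,1},j_{1,2}]$. Therefore

$$
\Lambda-\kappa\ \text{ has type }(-,+)\quad\text{whenever }\kappa\ge0\text{ and }qL\le j_{1,2}. \tag{6}
$$

For a positive weight $v(\tau)$, write $F_v(q)=[v\Lambda]/[v]$. Applying Eq. (5) to $g=v(\Lambda-F_v)$ and a bounded $h=\tilde v/v$, we find for $qL\le j_{1,2}$ that

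$$
F_v(q)\ge0,\quad \tilde v/v\text{ non-decreasing}\quad\Longrightarrow\quad F_{\tilde v}(q)\ge F_v(q). \tag{7}
$$

Suppose now that

$$
q_0L\le j_{1,2}\approx7.016 . \tag{8}
$$

If $M(q_0)$ were positive, Eq. (7) with $v=w$ and $\tilde v=1$ would give $M_0(q_0)>0$, which is false. Hence $q_1\le q_0$ for every distribution of cross sections.

The constant in Eq. (8) cannot be increased. Take $T=T_{\max}$ for $b<b_1$ and $T=\epsilon$ for $b_1<b<L$, with $j_{1,1}L/b_1$ anywhere in $(j_{1,2},j_{1,3})$. Then

$$
M(q)=c_1M_0(q)+\pi L^2\epsilon\,(c_2-c_1)\frac{2J_1(qL)}{qL},\qquad c_1=\frac{f(T_{\max})-f(\epsilon)}{T_{\max}-\epsilon},\quad c_2=\frac{f(\epsilon)}{\epsilon}, \tag{9}
$$

where $1\ge c_2>c_1>0$ by strict concavity of $f$. As $\epsilon\to0$, we have $q_0\to j_{1,1}/b_1$. For $qL\le j_{1,2}$, the first term stays bounded away from zero and the second is $O(\epsilon)$. For $j_{1,2}<qL\le q_0L$, the first term is nonnegative and the second is positive. So for any given $f$ and small $\epsilon$, the minimum moves to *larger* $|t|$ although the radius grows.

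We turn to the size of the effect. Fix $R$ and suppose that $\langle s\rangle\le\bar s$. Introduce the Glauber model and the two-component model,

$$
w_G=e^{-s_G\tau},\qquad w_*=1-\frac{\bar s}{s_*}\left(1-e^{-s_*\tau}\right),\qquad [w_G]=[w_*]=RA . \tag{10}
$$

The normalization determines $s_G$ uniquely. Jensen's inequality gives $w\ge e^{-\bar s\tau}$, and hence $s_G\le\bar s$. As $s_*$ runs from $\bar s$ to infinity, $[w_*]$ increases strictly from $[e^{-\bar s\tau}]\le RA$ to $A$, so there is a unique solution $s_*\ge\bar s$. Both models therefore belong to the class under consideration. The second has the form used for $J/\psi$ in Ref. [5], with $\sigma_3=2s_*$ now fixed by $R$.

Our main result is that these two models enclose all others. For every distribution with the given $R$ and with $\langle s\rangle\le\bar s$,

$$
\overline{b^2}_*\le\overline{b^2}\le\overline{b^2}_G,\qquad S_G\le S\le S_* . \tag{11}
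$$

If Eq. (8) holds, and $q_G$ and $q_*$ are the first zeros of $M_G$ and $M_*$, then also

$$
M(q)\ge M_G(q)\ \ (q\le q_G),\qquad M(q)\le M_*(q)\ \ (q\le q_0),\qquad q_G\le q_1\le q_*\le q_0 . \tag{12}
$$

The bounds labeled $G$ need no information on $\langle s\rangle$. All the bounds labeled $G$ or $*$ are attained, so none can be improved without further input.

To prove them, we show that

$$
[w_Gh]\le[wh]\le[w_*h] \tag{13}
$$

in two cases: (a) $h$ is any bounded non-decreasing function, and (b) $h=\Lambda$, with $q$ in the respective range of Eq. (12).

For the left inequality, put $k(\tau)=\tau e^{-s_G\tau}$ and $\kappa=[kh]/[k]$. Then $g=k(h-\kappa)$ satisfies $[g]=0$. In case (a), $g$ clearly has type $(-,+)$. In case (b), $k/w_G=\tau$ is increasing, so Eq. (7) gives $\kappa\ge F_{w_G}(q)\ge0$, and $g$ has this type by Eq. (6). Consider

$$
H(s)=[e^{-s\tau}(h-\kappa)],\qquad H'(s)=-[g\,e^{-(s-s_G)\tau}] . \tag{14}
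$$

By Eq. (5), $H'\le0$ for $s<s_G$ and $H'\ge0$ for $s>s_G$. Thus $H(s)\ge H(s_G)$ for all $s\ge0$. Averaging over $s$ yields $[wh]-\kappa RA\ge[w_Gh]-\kappa RA$, as required.

For the right inequality, define

$$
u_s(\tau)=\int_0^\tau dy\,e^{-sy},\qquad l_s(\tau)=-\partial_su_s=\int_0^\tau dy\,y\,e^{-sy},
$$

so that $w=1-\langle s\,u_s\rangle$ and $w_*=1-\bar s\,u_{s_*}$. This time put $\kappa=[l_{s_*}h]/[l_{s_*}]$ and $g=l_{s_*}(h-\kappa)$. Since $l_{s_*}$ increases with $\tau$, Eq. (7) gives $\kappa\ge M_0(q)/A\ge0$ in case (b). So in both cases $g$ again has type $(-,+)$ and $[g]=0$.

The ratio $l_s/l_{s_*}$ is the mean of $e^{-(s-s_*)y}$ over $0<y<\tau$ with weight $ye^{-s_*y}$. It therefore increases with $\tau$ for $s<s_*$ and decreases for $s>s_*$. The function $K(s)=[u_s(h-\kappa)]$ has derivative $-[g\,l_s/l_{s_*}]$, so by Eq. (5) it is smallest at $s_*$. Since $K\to0$ as $s\to\infty$, we also have $K(s_*)\le0$. Consequently,

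$$
[wh]-\kappa RA=[h-\kappa]-\langle sK(s)\rangle\le[h-\kappa]-\bar sK(s_*)=[w_*h]-\kappa RA, \tag{15}
$$

which completes the proof of Eq. (13).

Case (b) gives the amplitude bounds in Eq. (12). They imply $M>0$ for $q<q_G$ and $M(q_*)\le0$, which orders the zeros. Case (a) with $h=-B^2$ gives the bounds on the radius. For $S$, we use

$$
\int d^2\vec b\,(\Gamma^2-\Gamma_G^2)=[(w-w_G)h],
$$

where $h(\tau)$ is the mean of $\Gamma+\Gamma_G$ over the disk of radius $B(\tau)$. This $h$ is non-decreasing, so $S\ge S_G$. The same argument with $\Gamma_*$ gives $S\le S_*$.

Some input beyond $R$ is needed for a lower bound on the broadening. As $\bar s\to\infty$, one has $w_*\to R$ and $M_*\to RM_0$. A mixture of transparent and very opaque states can thus produce any suppression with arbitrarily little change of shape.

The forward slope can serve as this input in place of $\sigma_2$. Given $R$ and $\overline{b^2}$, choose the parameters of

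$$
w_-=C\,e^{-s_-\tau},\qquad w_+=1-\lambda+\lambda e^{-s_+\tau} \tag{16}
$$

so that each reproduces both numbers. Solutions exist by continuity, because $\overline{b^2}_0<\overline{b^2}\le\overline{b^2}_G$. Indeed, at fixed $R$ the first family connects these two limits as $s_-$ runs from 0 to $s_G$, with $C\le1$. The second connects them as $s_+$ runs from infinity to $s_G$, with $\lambda\le1$. We claim that

$$
M_-(q)\le M(q)\le M_+(q)\qquad\text{for }qL\le j_{3,1}\approx6.380 . \tag{17}
$$

In particular, the first zeros obey $q_-\le q_1\le q_+$ if $q_0L\le j_{3,1}$.

To see this, note that $e^{s_-\tau}(w-w_-)=\langle e^{-(s-s_-)\tau}\rangle-C$ is convex, so $w-w_-$ has type $(+,-,+)$. Likewise, $e^{s_+\tau}(w_+-w)'=\langle se^{-(s-s_+)\tau}\rangle-\lambda s_+$ is convex. Hence $w_+-w$ starts at zero and at most rises, falls and rises again, so it has the same type.

Let $g$ be either difference, with sign changes at $\tau_1\le\tau_2$. By construction $[g]=[gB^2]=0$. In the stated range of $q$, the kernel $\Lambda$ is convex in $z=B^2$, since

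$$
\frac{d^2\Lambda}{dz^2}=\frac{q^4J_3(qB)}{2(qB)^3}\ge0 .
$$

Let $\ell(z)$ be the straight line that meets $\Lambda$ at $B^2(\tau_1)$ and $B^2(\tau_2)$, or the tangent if these points coincide. Then $\Lambda-\ell$ is nonpositive between the two points and nonnegative outside them. Therefore $[g\Lambda]=[g(\Lambda-\ell)]\ge0$, which proves Eq. (17).

These bounds are also sharp. The model $w_+$ belongs to the class, and $w_-$ is approached by placing the missing weight $1-C$ at very large $s$.

## III. Results and discussion

For $^{208}$Pb we use a Woods–Saxon density with radius 6.62 fm and diffuseness 0.546 fm. At $b=0,1,\dots,11$ fm, its thickness in fm$^{-2}$ is

$$
2.1236,\ 2.0986,\ 2.0215,\ 1.8846,\ 1.6700,\ 1.3375,\ 0.8326,\ 0.3028,\ 0.0652,\ 0.0116,\ 0.0020,\ 0.0003 .
$$

The bounds involve only one-dimensional integrals. We evaluated them by hand with the corrected trapezoidal rule (lengths in fm)

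$$
\int_0^\infty db\,b\,\phi(b)\approx\sum_{n\ge1}n\,\phi(n)+\frac{\phi(0)}{12}-\frac{\phi(1)-\phi(0)}{120},
$$

interpolating between steps of 6 mb in $\sigma$ and 0.05 fm$^{-1}$ in $q$. The rule gives $A=208.0$, $\overline{b^2}_0=20.28$ fm$^2$ and $q_0=0.6653$ fm$^{-1}=131.3$ MeV, in agreement with the analytic Woods–Saxon expressions. The numbers below are approximate evaluations of the exact bounds.

Cutting the thickness at $L=9.5$ fm gives $q_0L=6.32$, which satisfies both size conditions of Sec. II. The cut removes 0.17 nucleons. Since $0\le\Gamma\le T$ and $|J_0(qb)|<0.31$ in the relevant part of the tail, it changes $M$ near the minimum by about 0.05 at most. The bounding amplitudes have slopes above 100 fm there, so their zeros move by about 0.1 MeV or less. We quote values for the uncut density.

Table I lists the allowed shift $\Delta p_t=q_0-q_1$ and the broadening $\delta=(\overline{b^2}/\overline{b^2}_0)^{1/2}-1$. We take $2\bar s=21$ mb, the value of $\sigma_2$ obtained in Ref. [5] from HERA diffraction at $x=10^{-3}$.

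**Table I.** Allowed ranges for $^{208}$Pb from Eqs. (11) and (12) with $\sigma_2\le21$ mb. The upper limits on $\delta$ and $\Delta p_t$ hold for any $\sigma_2$.

| $R$ | $2s_G$ (mb) | $2s_*$ (mb) | $S$ | $\delta$ (%) | $\Delta p_t$ (MeV) |
|---|---|---|---|---|---|
| 0.70 | 10.8 | 47.9 | 0.668–0.677 | 3.3–4.9 | 4.9–9.1 |
| 0.67 | 12.3 | 41.3 | 0.635–0.644 | 4.1–5.5 | 6.3–10.2 |
| 0.65 | 13.3 | 37.5 | 0.614–0.621 | 4.6–6.0 | 7.3–10.9 |
| 0.60 | 16.2 | 29.5 | 0.561–0.565 | 6.1–7.1 | 10.2–12.7 |
| 0.55 | 19.6 | 23.1 | 0.509–0.510 | 8.0–8.3 | 13.8–14.6 |

The table shows that $S$ determines $R$ to about 0.01, so no extrapolation to $t=0$ is needed. The central value $S=0.64$ [2] gives $R=0.667$–$0.674$, and hence

$$
6.1\ \text{MeV}\lesssim\Delta p_t\lesssim10.3\ \text{MeV},\qquad 4.0\%\lesssim\delta\lesssim5.6\% . \tag{18}
$$

These intervals cover every fluctuation model, but they do not include the errors of the inputs. A change of 0.01 in $R$ moves the ends of the first interval by 0.3–0.5 MeV. Allowing $\sigma_2$ up to 25 mb lowers its lower end by about 1 MeV.

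The first interval is about half as wide as the 6–14 MeV found within a single ansatz in Ref. [5]. In the measure $\Delta p_t/q_0$ used there, 5–11% becomes 4.6–7.8%. This measure overstates the growth of the rms radius, by a factor of 1.4 at the upper limit. A shift of 14 MeV requires $R\lesssim0.57$ in any model of the class.

As a comparison, the parameters $\sigma_2=21$ mb and $\sigma_3=45$ and 26 mb of Ref. [5] give shifts of 5.5 and 12 MeV in our evaluation. The published values refer to somewhat smaller $x$ and include a real part, which may account for the difference.

Table II shows the effect of also knowing the forward slope. Over the range of $\delta$ in Eq. (18), the minimum is then confined to an interval narrower than 1.5 MeV, with no use of $\sigma_2$.

**Table II.** Allowed shift for $^{208}$Pb at $R=0.67$ from Eq. (17).

| $\delta$ (%) | 4.0 | 4.5 | 5.0 |
|---|---|---|---|
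| $\Delta p_t$ (MeV) | 6.1–7.5 | 7.4–8.4 | 8.7–9.3 |

It follows that the position of the first minimum has little power to separate leading twist shadowing from locally evolved saturation. Two such models with the same density, suppression and slope must both lie in the same interval of Table II.

On the other hand, the bounds test the whole class at once. Data outside them would require a different nuclear density or dynamics beyond Eq. (2), such as the transverse growth of the nucleus included in Ref. [8]. Within the class, and at fixed inputs, Eq. (18) determines the shadowing correction to the rms radius of lead to $\pm0.8\%$, or about $\pm0.04$ fm.

The Glauber bounds can also be read in reverse. By Eqs. (5) and (7), the Glauber radius and shift increase as $R$ decreases. An observed shift of 12.7 MeV, or a broadening of 7.1%, therefore implies $R\lesssim0.60$ from the shape alone. This gives a check of the suppression that does not rely on the absolute normalization, which recently proposed corrections for electromagnetic dissociation would change [9,16].

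Finally, we note the limits of the analysis. Including a real part as in Ref. [5] replaces $1-e^{-y}$, where $y=sT$, by $1-e^{-y}\cos\eta y$. Because $y^2/(e^y-1)<0.65$, the relative change of $\Gamma$ is below $0.33\,\eta^2$, which is 1% for $\eta=0.17$. Replacing $e^{-y}$ by $(1-y/A)^A$ for $y\le A$ gives a relative change below $0.65/A$. The bounds do not cover a finite coherence length, nucleon correlations, evolution that is nonlocal in $b$, or overlaps that change sign, as for $\psi(2S)$. They apply to the photonuclear cross section, so photon transverse momentum, interference and the incoherent background must first be removed from UPC data, as in Ref. [6].

## IV. Conclusions

We have derived sharp bounds on the transverse radius, the amplitude in the first diffraction peak and the position of the first minimum for arbitrary cross section fluctuations. At a given forward suppression, the Glauber eikonal produces the largest broadening. When double scattering is bounded, the two-component leading twist form produces the smallest. Shadowing always increases the rms radius, but it is guaranteed to move the minimum toward smaller $|t|$ only under a size condition, whose constant $j_{1,2}$ is optimal.

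For $J/\psi$ production on lead with $S=0.64$ and $\sigma_2\le21$ mb, the minimum moves by 6–10 MeV and the rms radius grows by 4.0–5.6%. Measuring the suppression, the slope and the minimum together, at the LHC or the Electron-Ion Collider, would test the local Gribov–Glauber picture without choosing a model of the fluctuations.

## References

[1] J. G. Contreras and S. R. Klein, arXiv:2607.18535.

[2] ALICE Collaboration, Eur. Phys. J. C **81**, 712 (2021), arXiv:2101.04577.

[3] V. Guzey and M. Strikman, arXiv:2404.17476.

[4] L. Frankfurt, V. Guzey and M. Strikman, Phys. Rep. **512**, 255 (2012), arXiv:1106.2091.

[5] V. Guzey, M. Strikman and M. Zhalov, Phys. Rev. C **95**, 025204 (2017), arXiv:1611.05471.

[6] ALICE Collaboration, Phys. Lett. B **817**, 136280 (2021), arXiv:2101.04623.

[7] D. Bendova, J. Cepila, J. G. Contreras and M. Matas, Phys. Lett. B **817**, 136306 (2021).

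[8] H. Mäntysaari, F. Salazar and B. Schenke, Phys. Rev. D **106**, 074019 (2022), arXiv:2207.03712.

[9] H. Mäntysaari, H. Roch, B. Schenke, C. Shen and W. Zhao, arXiv:2606.20362; see also arXiv:2605.00454.

[10] M. L. Good and W. D. Walker, Phys. Rev. **120**, 1857 (1960).

[11] B. Z. Kopeliovich, J. G. Morfín and I. Schmidt, Prog. Part. Nucl. Phys. **68**, 314 (2013), arXiv:1208.6541.

[12] S. Karlin and A. Novikoff, Pacific J. Math. **13**, 1251 (1963); S. Karlin and W. J. Studden, *Tchebycheff Systems* (Interscience, New York, 1966).

[13] A. E. Eckberg, Math. Oper. Res. **2**, 135 (1977).

[14] A. Schwimmer, Nucl. Phys. B **94**, 445 (1975).

[15] A. H. Mueller, Nucl. Phys. B **415**, 373 (1994); Yu. V. Kovchegov, Phys. Rev. D **60**, 034008 (1999).

[16] M. Dyndal and L. A. Harland-Lang, arXiv:2604.19879.
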